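\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\Re}{\operatorname{Re}}
\begin{document}

\title{Global Flows for Brownian Rough Paths on Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that rolling a complete manifold along the Brownian rough path defines a global flow on the frame bundle under a sharp two-sided bound on the growth of the curvature, and that it need not do so on a surface of positive curvature.
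\end{abstract}

\section{Introduction}

Rough path theory solves a stochastic differential equation in two steps. The noise is lifted to a rough path, once and outside a single null set, and the equation is then solved deterministically. All initial conditions are treated together, so the natural solution is a flow.

The basic geometric example is the equation of Eells, Elworthy and Malliavin,
\begin{equation}
dU_t=\sum_{i=1}^n H_i(U_t)\,d\mathbf{W}^i_t. \label{roll}
\end{equation}
Here the $H_i$ are the canonical horizontal vector fields on the orthonormal frame bundle $OM$ of a complete Riemannian manifold $M$, and $\mathbf{W}$ is the Brownian rough path. The equation rolls $M$ along the Brownian path, and the point of contact is a Brownian motion on $M$. We ask which geometric conditions make (\ref{roll}) solvable for all time from all frames at once. This property is called strong completeness.

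The theory of Lyons \cite{lyons} was carried over to manifolds by Cass, Litterer and Lyons \cite{cll}, who had (\ref{roll}) among their motivating examples. They obtain solutions for all time when the atlas and the vector fields satisfy uniform Lip-$\gamma$ bounds. Driver \cite{driver} constructs global rough flows from bounds on the vector fields, their brackets and their covariant derivatives. The probabilistic study of the question goes back to Elworthy \cite{elworthy}, and Li \cite{li} gave general criteria based on moments of the derivative flow; see also Li and Ying \cite{liying}. Li and Scheutzow \cite{ls} showed that strong completeness can fail for bounded smooth coefficients on $\R^2$. Chemnitz, Engel and Scheutzow \cite{ces} have recently found examples caused by shear.

For a single initial frame the geometric picture is classical. By Yau's theorem \cite{yau} there is no explosion if the Ricci curvature is bounded below. More generally it suffices that $\mathrm{Ric}\geq-k(r)^2$, where $r$ is the distance from a fixed point, $k$ is non-decreasing and $\int^\infty dr/k(r)=\infty$; see \cite{hsu,grigoryan}. These conditions involve no derivatives of the curvature and no upper bound on it. The criteria of \cite{driver,li}, when applied to (\ref{roll}), involve both. We show that for flows the derivatives can be dispensed with and the upper bound cannot.

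Our first result, Theorem \ref{flow}, gives a global flow of diffeomorphisms of $OM$ whenever the sectional curvatures are bounded in absolute value by $k(r)^2$, with $k$ as above. Nothing is assumed about derivatives of the curvature or the injectivity radius, and the integral test is sharp.

Our second result, Theorem \ref{explosion}, shows that Yau's theorem has no analogue for this flow. There is a complete surface of positive curvature, with total curvature as small as we please, on which (\ref{roll}) is not strongly complete. Fix any frame on this surface. For each angle $\theta$ the development of $e^{i\theta}W$ is almost surely defined for all time. Yet almost surely there is an angle for which it reaches infinity in finite time.

Several ingredients have precedents. The local estimate behind the first theorem removes a drift by a change of variables, as in Zvonkin \cite{zvonkin}, and then uses Krylov's estimate, as in Zhang \cite{zhang}. The passage from local to global is related to Elworthy's uniform covers \cite{elworthy} and to the dispersion bounds of Cranston, Scheutzow and Steinsaltz \cite{css2}. The second theorem repeatedly selects the leading solution, a device used in \cite{css1,ls}. It also uses the fact behind Elworthy's example on the punctured plane: a curve of solutions can hit a point that each solution avoids. The new mechanism is that a cone point of arbitrarily small angle defect turns some frame of a passing curve through an angle of order one, with a probability that does not depend on the defect.

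\section{Background: Rolling along rough paths}

Throughout, $M$ is a smooth, connected, complete Riemannian manifold of dimension $n\geq2$. A frame at $x$ is a linear isometry $u:\R^n\to T_xM$. We write $\pi u=x$, and $H_i(u)$ is the horizontal lift of $ue_i$. Let $W$ be a Brownian motion in $\R^n$ with its usual filtration $(\F_t)$. Its Stratonovich lift $\mathbf W$ is almost surely a geometric $p$-rough path for $2<p<3$.

The following facts come from the universal limit theorem, applied after cutting off the vector fields. See \cite[Chapters 10, 11 and 17]{fv}, and \cite{cdl,hsu} for the geometric statements.

\begin{proposition}\label{basic}
Outside a single null set, for every $s\geq0$ and $u\in OM$, equation (\ref{roll}) has a unique maximal solution $\varphi_{s,t}(u)$, $s\leq t<e_s(u)$, starting from $u$ at time $s$.
\begin{enumerate}
\item The function $e_s(u)$ is lower semicontinuous. The map $\varphi$ is continuous in $(s,t,u)$, is smooth in $u$ and has the flow property. If $e_s(u)<\infty$, the solution leaves every compact set.
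\item The solution depends only on the increments of $\mathbf W$ over $[s,t]$, and it is undone by the time reversed rough path. Local isometries map solutions to solutions. In $\R^n$ the frame stays constant and its base point moves by $u(W_t-W_s)$.
\item If $S$ is a finite stopping time and $u$ is $\F_S$-measurable, then $\varphi_{S,S+t}(u)$ solves the Stratonovich equation driven by $W_{S+t}-W_S$. Its projection is a Brownian motion on $M$.
\end{enumerate}
\end{proposition}

We also use the continuity of solutions in the vector fields. On Euclidean space, for $\gamma>p$, the solution depends continuously on the vector fields in the Lip-$\gamma$ norm. This is uniform in the initial point and over rough paths of bounded $p$-variation norm.

\begin{definition}
Equation (\ref{roll}) is strongly complete if, almost surely, $e_0(u)=\infty$ for every $u\in OM$.
\end{definition}

Two probabilistic estimates of \cite{krylov} will be needed. Let $X$ be an It\^o process in $\R^n$ without drift, whose diffusion matrix lies between $C^{-1}I$ and $CI$. Krylov's estimate states that, for $f\geq0$ and $0\leq t-s\leq1$,
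\begin{equation}
\E\Big[\int_s^t f(X_v)\,dv\,\Big|\,\F_s\Big]\leq C'(t-s)^{1/(n+1)}\|f\|_{L^{n+1}(\R^n)}, \label{krylov}
\end{equation}
with $C'=C'(n,C)$. By Khasminskii's lemma it follows that $\E\exp(a\int_0^1f(X_v)dv)$ is bounded in terms of $a$, $n$, $C$ and $\|f\|_{L^{n+1}}$, for every $a>0$.

Finally we recall Spitzer's law \cite{spitzer}. If planar Brownian motion starts at modulus $r$ and is stopped at modulus $R>r$, its total winding angle about $0$ has the Cauchy distribution with scale $\log(R/r)$.

\section{Manifolds of bounded curvature}

In this section $q=2n+2$, and constants depend only on $n$ unless we say otherwise. We first construct coordinates on the frame bundle in which (\ref{roll}) has no It\^o drift. Ordinarily it is the drift that brings derivatives of the curvature into the linearised equation.

\begin{lemma}\label{charts}
There are constants $r_1\in(0,1/20)$ and $C$ with the following property. Suppose the sectional curvatures on $B(x,1)$ lie in $[-1,1]$. Then the Euclidean ball $D$ of radius $r_1$ carries a smooth metric $g$, and there is a local isometry $\iota:(D,g)\to M$ with $\iota(0)=x$, such that:
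\begin{enumerate}
\item the coordinate functions are harmonic, $\frac12I\leq(g_{ij})\leq2I$ and $\|g_{ij}\|_{W^{2,q}(D)}\leq C$;
\item there are smooth one forms $\omega^1,\dots,\omega^n$ on $D$ with $\operatorname{tr}\nabla^2\omega^a=0$, whose matrix of components $\omega$ satisfies $\|\omega-I\|\leq\frac12$ and $\|\omega\|_{W^{2,q}(D)}\leq C$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Rauch comparison, $\exp_x$ is a local diffeomorphism on the unit ball of $T_xM$, and the pulled back metric is uniformly comparable to the Euclidean one. By \cite{cgt} its injectivity radius is bounded below on the ball of radius $1/4$. Under such a bound and a two-sided Ricci bound, there are harmonic coordinates on a ball of uniform size with $g_{ij}(0)=\delta_{ij}$, $\frac12I\leq(g_{ij})\leq2I$ and $\|g_{ij}\|_{C^1}\leq C$; see \cite{anderson}. In these coordinates
\[
g^{kl}\partial_k\partial_lg_{ij}=-2\mathrm{Ric}_{ij}+Q_{ij}(g,\partial g),
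\]
and the right hand side is bounded. Interior $L^q$ estimates give the first claim on a smaller ball.

The equation $\operatorname{tr}\nabla^2\omega^a=0$ has the form
\[
g^{kl}\partial_k\partial_l\omega+b\cdot\partial\omega+c\,\omega=0,\qquad \|b\|_\infty+\|c\|_{L^q}\leq C.
\]
Rescale the ball of radius $\lambda$ to the unit ball. As a map from $W^{2,q}$ to $L^q$, the rescaled operator differs from the Euclidean Laplacian by $O(\lambda)$. For small $\lambda$, a Neumann series therefore gives a solution with boundary values $I$ and with $\|\omega-I\|_{W^{2,q}}=O(\lambda)$ on the unit ball. It is smooth in the interior by elliptic regularity. We fix $\lambda$ small enough and take $r_1=\lambda$.
\end{proof}

Put $r_0=r_1/8$, so that $r_0<1/100$. The next estimate controls all frames and all starting times together.

\begin{proposition}\label{local}
For every $\varepsilon>0$ there is $\tau=\tau(n,\varepsilon)\in(0,1)$ with the following property. Suppose the sectional curvatures on $B(x,1)$ lie in $[-1,1]$. Then with probability at least $1-\varepsilon$, for all $0\leq s\leq t\leq\tau$ and all $u$ with $\pi u\in B(x,r_0)$, the frame $\varphi_{s,t}(u)$ is defined and lies over $B(x,2r_0)$.
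\end{proposition}

\begin{proof}
\underline{Step 1}: We work on $(D,g)$. A linear frame at $X\in D$ is an invertible matrix $U$. We use the coordinates $Y=(X,P)\in\R^N$, where $P=\omega(X)U$ and $N=n+n^2$. The horizontal fields satisfy
\[
H_iX=Ue_i,\qquad H_iP^a_j=(\nabla_{Ue_i}\omega^a)(Ue_j).
\]
At orthonormal frames,
\begin{equation}
\sum_iH_i^2X=\Delta_gX=0,\qquad\sum_iH_i^2P^a_j=(\operatorname{tr}\nabla^2\omega^a)(Ue_j)=0. \label{nodrift}
\end{equation}
Write $\sigma_i(Y)$ for the components of $H_i$. They are polynomial in $P$, with coefficients built from $\omega^{-1}$, $\omega$, $\partial\omega$ and the Christoffel symbols. For bounded $P$ they are therefore bounded, and their first derivatives are bounded by
\[
h(X)=C\big(1+|\partial^2\omega(X)|+|\partial^2g(X)|\big),\qquad\|h\|_{L^q(D)}\leq C.
\]
We extend $h$ by zero outside $D$.

For orthonormal frames, $P$ lies in the compact set $\mathcal P$ of matrices with singular values in $[1/3,3]$. Choose smooth functions $\chi_1,\chi_2$ on $\R^N$, depending only on $n$, with $\chi_1^2+\chi_2^2=1$. We require that $\chi_1$ has compact support in $D\times GL(n)$ and equals one near $\{|X|\leq r_1/2\}\times\mathcal P$. With an independent Brownian motion $W'$ in $\R^n$, consider the It\^o equation
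\begin{equation}
dY=\chi_1(Y)\sum_i\sigma_i(Y)\,dW^i+\chi_2(Y)\,(dW',0). \label{cutoff}
\end{equation}
Its coefficients are smooth, and constant outside a compact set. Written in Stratonovich form and solved as a rough equation, it defines a flow $\psi_{s,t}$ of diffeomorphisms of $\R^N$. By (\ref{nodrift}), the Stratonovich correction vanishes at orthonormal frames over $\{|X|\leq r_1/2\}$. So by pathwise uniqueness every solution of (\ref{roll}) on $(D,g)$ agrees with the corresponding solution of (\ref{cutoff}) as long as $|X|\leq r_1/2$.

\underline{Step 2}: The $X$ component of (\ref{cutoff}) has no drift, and its diffusion matrix $\chi_1^2UU^T+\chi_2^2I$ is bounded and uniformly elliptic. Since $h^2\in L^{n+1}$, estimate (\ref{krylov}) shows that
\[
\Lambda=\int_0^1(1+h(X_t))^2dt
\]
has exponential moments of all orders, uniformly in the starting point $y$.

The derivative $J_t=D\psi_{0,t}(y)$ solves a linear It\^o equation with coefficients bounded by $C(1+h(X_t))$. Hence, for $t\leq1$,
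\[
\log|J_t|\leq C+L_t+C\Lambda,
\]
where $L$ is a local martingale with $[L]_1\leq C\Lambda$. Let $m=2N$, and write $e^{mL}=\mathcal E(4mL)^{1/4}e^{2m^2[L]}$, where $\mathcal E$ is the stochastic exponential. The maximal inequality gives $\E\sup_t\mathcal E(4mL)_t^{1/2}\leq2$. By the Cauchy--Schwarz inequality, $\E\sup_{t\leq1}|J_t|^m\leq C$.

Put $Z_t(y)=\psi_{0,t}(y)-y$. The coefficients are bounded, so $\E\sup_{t\leq\tau}|Z_t(y)|^m\leq C\tau^{m/2}$. Fix a ball $\mathcal B\subset\R^N$ containing the closed $1$-neighbourhood of $D\times\mathcal P$. On $\mathcal B$ we have the Gagliardo--Nirenberg inequality $\|Z\|_\infty\leq C\|Z\|_{L^m}^{1/2}\|Z\|_{W^{1,m}}^{1/2}$. It gives
\[
\E\sup_{t\leq\tau}\sup_{y\in\mathcal B}|Z_t(y)|\leq C\tau^{1/4}.
\]
Choose $\tau$ so that this supremum is at most $r_0/4$ with probability at least $1-\varepsilon$.

\underline{Step 3}: On that event, let $y\in D\times\mathcal P$ and $s\leq t\leq\tau$. The map $y'\mapsto y-Z_s(y')$ sends the closed ball of radius $r_0/4$ about $y$ into itself. By Brouwer's theorem, $y=\psi_{0,s}(y')$ for some $y'\in\mathcal B$. Consequently
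\[
|\psi_{s,t}(y)-y|=|Z_t(y')-Z_s(y')|\leq r_0/2.
\]
By lifting a geodesic, every frame over $B(x,r_0)$ is the image under $\iota$ of a frame with $|X|<\sqrt2\,r_0$. The solution from that frame stays in $\{|X|<r_1/2\}$, and its base point moves a $g$-distance less than $r_0$. Applying $\iota$ finishes the proof.
\end{proof}

\section{Global flows and explosion}

\subsection{Introduction and motivation}

We now state the two main theorems. We then study rolling on a cone, and give the proofs in subsections \ref{sec-flow} and \ref{sec-explosion}. Fix $o\in M$ and let $r(x)=d(o,x)$.

\begin{theorem}\label{flow}
Let $k:[0,\infty)\to[1,\infty)$ be non-decreasing with
\[
\int_0^\infty\frac{dr}{k(r)}=\infty.
\]
Suppose that all sectional curvatures at each $x\in M$ have absolute value at most $k(r(x))^2$. Then almost surely $e_s(u)=\infty$ for all $s\geq0$ and $u\in OM$, and every $\varphi_{s,t}$ is a diffeomorphism of $OM$.
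\end{theorem}

\begin{remark}
The integral test is sharp, for a classical reason. Let $k$ be smooth, non-decreasing and constant near $0$, with $\int dr/k<\infty$. The rotationally symmetric metric $dr^2+f(r)^2d\theta^2$, where $f''=k^2f$, $f(0)=0$ and $f'(0)=1$, has sectional curvatures in $[-k^2,0]$. Riccati comparison gives $f'(r)/f(r)\geq k(r-1)/2$ for $r\geq1$. Hence
\[
\int_0^\infty\!\int_s^\infty\big(f(s)/f(r)\big)^{n-1}dr\,ds<\infty.
\]
This is the criterion for Brownian motion to explode \cite{grigoryan}, even from a single frame.
\end{remark}

For a conformal metric on $\C$ and a point $z\in\C$, let $T_z$ be the infimum of $e_0(u)$ over the circle of positively oriented frames $u$ at $z$.

\begin{theorem}\label{explosion}
For every $\eta>0$ there is a smooth complete metric $e^{2w}|dz|^2$ on $\C$ whose Gauss curvature $K$ is everywhere positive, with $\int K\,dA\leq\eta$, and such that
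\[
\E\,T_z\leq\eta\Big(\frac\pi2-\arctan\Re z\Big)\qquad\text{for every }z\in\C.
\]
In particular, for each $z$, almost surely some frame at $z$ has a finite lifetime. Moreover $\inf_{u\in OM}e_0(u)=0$ almost surely, so there is no global flow on any time interval.
\end{theorem}

The last assertion follows by letting $\Re z\to\infty$. Rotating the initial frame has the same effect as rotating $W$, which gives the formulation in the introduction. By the theorems of Alexandrov and Pogorelov \cite{pogorelov}, the surface can be realised as a smooth convex surface in $\R^3$. Its product with $\R^{n-2}$ is an example of non-negative sectional curvature in any dimension $n$.

\subsection{Rolling on a cone}

Here $W$ is a complex Brownian motion, and $\tau_R$ is the first time that $|W|=R$. For small $\delta>0$ put
\[
b=1-\delta,\qquad r_*=e^{-1/\delta},\qquad\rho=\rho(\delta)=e^{-1/\delta^2}.
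\]
The metric $b^2|y|^{-2\delta}|dy|^2$ on $\C\setminus\{0\}$ is a flat cone with angle defect $2\pi\delta$. Any branch of $\xi=y^b$ is a local isometry to $\C$.

An oriented frame for a conformal metric is determined by its base point $y$ and the direction $\vartheta$ of its first vector, where $|\vartheta|=1$. Define
\[
\zeta=|y|^{b}\,\frac{y}{|y|\,\vartheta}.
\]
For the cone metric, $\zeta=\xi/\nu$, where the unit complex number $\nu$ represents the frame in the flat coordinate $\xi$. Under rolling, $\nu$ is constant and $\xi_t=\xi_0+\nu W_t$. Therefore
\begin{equation}
\zeta_t=\zeta_0+W_t,\qquad y_t=y_0\,(1+W_t/\zeta_0)^{1/b}, \label{cone}
\end{equation}
where the power is continued along the path. These formulae hold for all frames simultaneously, each until its $\zeta_t$ vanishes.

Call a frame \emph{ordinary} if $1/40\leq|\zeta|\leq3$. Such a frame hardly feels the cone point.

\begin{lemma}\label{ordinary}
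Consider the solution from an ordinary frame with direction $\vartheta$. The probability that
\[
|y_t|\geq\rho\quad\text{and}\quad|y_t-\vartheta W_t|\leq4\qquad\text{for all }t\leq\tau_{101}
\]
tends to one as $\delta\to0$, uniformly in the frame.
\end{lemma}

\begin{proof}
The process $W/\zeta_0$ is a time-changed Brownian motion, stopped no later than its exit from the disc of radius $4040$. It does not hit $-1$. So given $\varepsilon>0$ there is a constant $A$, independent of the frame, such that with probability at least $1-\varepsilon$ the continuous logarithm of $1+W_t/\zeta_0$ is bounded by $A$ on $[0,\tau_{101}]$.

On this event (\ref{cone}) shows that $|y_t|$ is bounded below independently of $\delta$. It also gives $y_t=y_0+\vartheta W_t+o(1)$ uniformly as $\delta\to0$, because $y_0/\zeta_0=\vartheta|\zeta_0|^{1/b-1}$. Finally $|y_0|\leq3+o(1)$.
\end{proof}

\begin{definition}
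Let $u$ be a frame with coordinates $(y_0,\zeta_0)$, where $|y_0|=|\zeta_0|=1$. A test arc at $u$ is a continuous path $\Gamma$ of frames starting from $u$, along which
\[
|\zeta-\zeta_0|\leq1/10\quad\text{and}\quad|\arg(y/y_0)|\leq1,
\]
and at whose end point one of these inequalities is an equality. The argument is continued along the path from the value $0$.
\end{definition}

The following proposition is the key step. With a probability that does not depend on $\delta$, some frame on a test arc overtakes $u$.

\begin{proposition}\label{overtake}
There are absolute constants $\delta_0,c_0>0$ with the following property. For $\delta\leq\delta_0$ and every test arc $\Gamma$ at $u$, there are a stopping time $T\leq\tau_{106}$ and an $\F_T$-measurable frame $u'\in\Gamma$ such that, with probability at least $c_0$, the base points $y_t,y'_t$ of the solutions from $u,u'$ stay in $\{\rho\leq|y|\leq200\}$ on $[0,T]$ and
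\[
\Re y'_T\geq\Re y_T+20.
\]
\end{proposition}

\begin{proof}
We distinguish the two ways in which the arc can end.

\underline{Case A}: $|\arg(y/y_0)|=1$ at the end point. Let $u'$ be the end point and let $T=\tau_{100}$. Both $u$ and $u'$ are ordinary. Since $\arg\vartheta=\arg y-\arg\zeta$, the angle between their directions $\vartheta,\vartheta'$ lies in $[0.89,1.11]$. With probability $1/(10\pi)$ we have $|\arg(\vartheta'W_T)|\leq0.1$, and then
\[
\Re(\vartheta'W_T)-\Re(\vartheta W_T)\geq100(\cos0.1-\cos0.79)>28.
\]
Lemma \ref{ordinary}, applied to both frames, gives the claim for small $\delta$.

\underline{Case B}: $|\zeta-\zeta_0|=1/10$ at the end point. We first bring a frame of $\Gamma$ very close to the cone point.

Let $\sigma_1$ be the first time that $|\zeta(f)+W_t|=r_*$ for some $f\in\Gamma$. Let $\sigma_2$ be the exit time of $\zeta_0+W$ from $\{1/40<|\cdot|<3\}$. With a probability $c_1>0$, which is an absolute constant by rotation invariance, the path $\zeta_0+W$ traces before $\sigma_2$ a closed loop in $\{1/20<|\cdot|<1/10\}$ with non-zero winding number about $0$.

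Such a loop meets the connected set $\{\zeta_0-\zeta(f):f\in\Gamma\}$, which joins $0$ to the circle of radius $1/10$. At a meeting time, $\zeta(f)+W_t=0$ for some $f\in\Gamma$. Hence $\mathbb P(\sigma_1<\sigma_2)\geq c_1$.

If $\sigma_2\leq\sigma_1$, put $T=\sigma_2$ and $u'=u$. Otherwise let $u'$ be the first frame on $\Gamma$ that realises $\sigma_1$. Up to time $\sigma_1$ both solutions have $r_*\leq|\zeta|\leq3.1$, so they stay in the required annulus. At time $\sigma_1$ the solution from $u$ is ordinary; let $\vartheta$ be its direction. The solution from $u'$ then has coordinates $(y',\zeta')$ with $|\zeta'|=r_*$.

We now condition on $\F_{\sigma_1}$ and restart time. Let $T$ be the first time that $|\zeta'+W|=100$, and let $\Phi$ be the winding angle of $\zeta'+W$ up to $T$. In the original time, $T\leq\tau_{106}$. By Spitzer's law, $\Phi$ is Cauchy with scale $\log(100/r_*)$, which lies in $[1/\delta,2/\delta]$ for small $\delta$. Its density on $[0,4\pi/\delta]$ is therefore at least $\delta/600$. By (\ref{cone}),
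\[
y'_T=100^{1/b}e^{i(a_1+\Phi/b)},\qquad\vartheta(\zeta'+W_T)=100\,e^{i(a_2+\Phi)},
\]
where $a_1,a_2$ are known at time $\sigma_1$.

Write $1/b=1+\delta'$, so that $\delta\leq\delta'\leq2\delta$. There is an interval $J\subset[0,4\pi/\delta]$ of length $1/\delta'$ on which $\delta'\Phi+a_1-a_2$ is within $1/2$ of $\pi$ modulo $2\pi$. For small $\delta$, the points of $J$ at which $a_1+\Phi/b$ is within $0.1$ of $0$ modulo $2\pi$ have measure at least $|J|/40$. At these points $a_2+\Phi$ is within $0.6$ of $\pi$ modulo $2\pi$. So with conditional probability at least $1/48000$,
\[
\Re y'_T\geq99\quad\text{and}\quad\Re(\vartheta W_T)\leq r_*.
\]

It remains to discard two events. The probability that $|y'_t|$ reaches $\rho$ before $T$ is
\[
\frac{\log(100/r_*)}{\log(100/\rho^b)}=O(\delta).
\]
The probability that the conclusion of Lemma \ref{ordinary} fails for the other solution also tends to zero. Outside these two events, both solutions stay in the annulus and $\Re y_T\leq5$. This proves the claim for small $\delta$.
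\end{proof}

\begin{corollary}\label{stable}
Fix $\delta\leq\delta_0$. Suppose a conformal metric is sufficiently close in $C^\infty$ to the cone metric on $\{\rho/2\leq|y|\leq300\}$. Then for every test arc, with the same $T$ and $u'$, and with probability at least $c_0/2$, the two solutions for this metric stay in that annulus on $[0,T]$ and satisfy $\Re y'_T\geq\Re y_T+19$. The same holds for any constant multiple of such a metric, after Brownian scaling.
\end{corollary}

\begin{proof}
There is an absolute constant $A$ such that, with probability at least $1-c_0/2$, we have $\tau_{106}\leq A$ and the $p$-variation norm of $\mathbf W$ on $[0,A]$ is at most $A$. Cut off the vector fields inside the annulus, leaving them unchanged near $\{\rho\leq|y|\leq200\}$. On the event just described, the claim follows from Proposition \ref{overtake} and the uniform continuity of solutions in the vector fields.
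\end{proof}

\subsection{Proof of Theorem \ref{flow}}\label{sec-flow}

The idea is to cover $M$ by balls on the scale of the curvature. An exploding solution has to cross infinitely many of them, and Proposition \ref{local} forces at least half of the crossings to be slow.

\medskip
\begin{proof}[Proof of Theorem \ref{flow}]
\underline{Step 1}: Define
\[
\ell(r)=\inf_{v\geq0}\Big\{\frac1{k(r+v+1)}+v\Big\}.
\]
This function is non-increasing and $1$-Lipschitz, and $1/k(r+2)\leq\ell(r)\leq1/k(r+1)$. In particular $\int_0^\infty\ell=\infty$. Write $\ell(x)=\ell(r(x))$. The sectional curvatures on $B(x,\ell(x))$ have absolute value at most $\ell(x)^{-2}$.

Choose a maximal family of disjoint balls $B(x,r_0\ell(x)/10)$, with centres in a countable set $\mathcal N$. Since $\ell$ is $1$-Lipschitz, the balls $B_x=B(x,r_0\ell(x))$, $x\in\mathcal N$, cover $M$.

Say that $x'\in\mathcal N$ \emph{follows} $x\in\mathcal N$ if $B_{x'}$ meets the closed ball of radius $3r_0\ell(x)$ about $x$. In that case $d(x,x')\leq5r_0\ell(x)$ and $\ell(x)/2\leq\ell(x')\leq2\ell(x)$. By the Bishop--Gromov inequality, at most $N_0=N_0(n)$ points follow any given $x$. A \emph{chain} is a sequence $x_0,x_1,\dots$ in which each point follows the preceding one. Fix $\varepsilon$ with $2N_0\sqrt\varepsilon\leq1/2$, and take $\tau$ from Proposition \ref{local}.

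\underline{Step 2}: Let $x\in\mathcal N$ and let $S$ be a finite stopping time. Consider the times $t$ for which there are $s\in[S,t]$ and a frame $u$ over $B_x$ such that $\varphi_{s,t}(u)$ is defined and
\[
d\big(x,\pi\varphi_{s,t}(u)\big)>2r_0\ell(x).
\]
Let $\Theta(x,S)$ be the smaller of $S+\ell(x)^2$ and the infimum of these times. By continuity it suffices to test countably many triples $(s-S,t-S,u)$, so $\Theta(x,S)$ is a stopping time. Proposition \ref{local}, scaling and the strong Markov property give
\[
\mathbb P\big(\Theta(x,S)-S<\tau\ell(x)^2\,\big|\,\F_S\big)\leq\varepsilon.
\]

For a fixed chain put $S_0=0$ and $S_{i+1}=\Theta(x_i,S_i)$. Call step $i$ \emph{slow} if $S_{i+1}-S_i\geq\tau\ell(x_i)^2$. The probability that at most half of the first $m$ steps are slow is at most $2^m\varepsilon^{m/2}$. There are at most $N_0^m$ choices for the first $m$ points of a chain starting from $x_0$. By the Borel--Cantelli lemma the following holds almost surely: for each $x_0$ there is $m_0$ such that, for every chain from $x_0$ and every $m\geq m_0$, more than half of the first $m$ steps are slow.

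\underline{Step 3}: On this event, suppose that $e_s(u)<\infty$ for some $s$ and $u$. Let $t_0=s$ and choose $x_0$ with $\pi u\in B_{x_0}$. Inductively, let $t_{i+1}$ be the first time after $t_i$ at which the base point is at distance $3r_0\ell(x_i)$ from $x_i$, and choose $x_{i+1}$ so that the base point then lies in $B_{x_{i+1}}$. The solution leaves every compact set, so this defines an infinite chain with all $t_i<e_s(u)$.

If $S_i\leq t_i$, then the piece of the solution over $[t_i,t_{i+1}]$ shows that $S_{i+1}\leq t_{i+1}$. Hence $S_i\leq t_i$ for all $i$, and
\begin{equation}
e_s(u)\geq\tau\sum_{i\text{ slow}}\ell(x_i)^2. \label{slow}
\end{equation}

Put $R_0=r(x_0)$ and $R_{i+1}=R_i+\ell(R_i)$. The map $r\mapsto r+\ell(r)$ is non-decreasing, so $r(x_i)\leq R_i$ and $\ell(x_i)\geq\ell(R_i)$. Also $R_i\to\infty$, and
\[
\sum_i\ell(R_i)^2=\sum_i\ell(R_i)(R_{i+1}-R_i)\geq\int_{R_0}^\infty\ell(r)\,dr=\infty.
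\]
The terms $\ell(R_i)^2$ are non-increasing, and for large $j$ the $j$th slow step has index less than $2j$. So the sum in (\ref{slow}) diverges, which is a contradiction.

Finally, for each integer $T$, the process $W_{T-t}-W_T$ is a Brownian motion on $[0,T]$ whose lift is the time reversal of $\mathbf W$. By what we have proved, its solutions also exist from all frames and all starting times. They provide a smooth inverse for each $\varphi_{s,t}$ with $t\leq T$.
\end{proof}

\subsection{Proof of Theorem \ref{explosion}}\label{sec-explosion}

We place smoothed cone points in the plane, with a spacing $\ell$ that tends to zero at infinity. Proposition \ref{overtake} allows the leading solution to gain a distance of order $\ell$ in a time of order $\ell^2$. We begin with the construction of the metric.

Let $\kappa\in(0,1/100)$, and from now on let
\[
\ell(z)=\frac{\kappa}{1+|z|^2}.
\]
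This function is $\kappa$-Lipschitz. Choose a maximal family of disjoint discs $D(a_j,2\ell_j)$, where $\ell_j=\ell(a_j)$. The family is locally finite, and the discs $D(a_j,5\ell_j)$ cover $\C$. Write $D_j=D(a_j,\ell_j)$.

\begin{lemma}\label{surface}
For every $\eta>0$ there is a smooth complete metric $e^{2w}|dz|^2$ on $\C$, with $K>0$ and $\int K\,dA\leq\eta$, which has the following properties.
\begin{enumerate}
\item Outside $\bigcup_jD_j$ we have $e^{4w}\leq1$. In $D_j$ we have $e^{4w}\leq\ell_j/|z-a_j|$.
\item For each $j$ there is a holomorphic coordinate $y$, covering $\{|y|\leq300\}$ and defined on a subset of $D_j$, with
\[
\Big|y-1000\,\frac{z-a_j}{\ell_j}\Big|\leq\frac{|z-a_j|}{\ell_j}\leq\frac12,
\]
in which the metric satisfies the hypothesis of Corollary \ref{stable}.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L_t$ be the convolution of $\log|z|$ with a smooth radial probability density that is positive exactly on the open disc of radius $t$. Then $L_t$ is smooth and subharmonic, $\Delta L_t>0$ on that disc, and
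\[
\log|z|\leq L_t(z)\leq\log\max(|z|,t).
\]
Let $\beta\leq\min(\delta_0,1/4,\eta/2\pi)$ be a small positive number, and choose $\delta_j>0$ with
\[
\sum_j\delta_j\big(1+\log(1+|a_j|)+|\log\ell_j|\big)\leq\beta.
\]
Put $\rho_j=10^{-4}\ell_j\rho(\delta_j)$. For $\lambda_j\in[0,1]$ define
\[
w(z)=-\sum_j\delta_j\Big((1-\lambda_j)L_{\rho_j}(z-a_j)+\lambda_jL_{5\ell_j}(z-a_j)-\log\ell_j\Big).
\]
On any compact set all but finitely many terms are harmonic, and the series converges uniformly. So $w$ is smooth. We have $w\geq-\beta(1+\log(1+|z|))$, so the metric is complete. The total curvature is $-\int\Delta w=2\pi\sum_j\delta_j\leq\eta$, and $K>0$ everywhere if all $\lambda_j>0$. The $j$th term of $w$ is at most $\delta_j\log(\ell_j/|z-a_j|)$, which gives the first property.

For the second, suppose first that all $\lambda_j=0$. Fix $j$, and write $s=(z-a_j)/\ell_j$, $\delta=\delta_j$ and $b=1-\delta$. On $D_j$ the terms with index $i\neq j$ sum to a harmonic function. Its gradient in $s$ is at most $\beta$, because $|z-a_i|\geq\ell_j$ there. So on $\rho_j/\ell_j\leq|s|<1$ the metric is a constant multiple of
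\[
|s|^{-2\delta}\,|e^{H(s)}|^2\,|ds|^2,
\]
where $H$ is holomorphic on the unit disc and $|H|\leq\beta$. Set
\[
G(s)=b\int_0^1t^{-\delta}e^{H(ts)}\,dt,\qquad y=1000\,s\,G(s)^{1/b}.
\]
Then $d(s^bG)=b\,s^{-\delta}e^H\,ds$, so the metric is a constant multiple of $|d(y^b)|^2$.

For small $\beta$, independent of $j$, we have $|y-1000s|\leq|s|$ on the unit disc. By Cauchy's estimate, $y$ is then a coordinate on $|s|<1/2$ whose range contains $\{|y|\leq300\}$. By the choice of $\rho_j$, the metric is exactly a multiple of the cone metric on $\{\rho(\delta)/2\leq|y|\leq300\}$.

Making the $\lambda_j$ positive changes $w$ by the locally finite sum
\[
\sum_j\delta_j\lambda_j\,(L_{\rho_j}-L_{5\ell_j})(z-a_j)
\]
of smooth, compactly supported functions. Each support meets finitely many charts, and each chart meets finitely many supports. We can therefore take all $\lambda_j>0$ so small that Corollary \ref{stable} applies in every chart.
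\end{proof}

\begin{proof}[Proof of Theorem \ref{explosion}]
Take the metric of Lemma \ref{surface}. Below, $c$ and $C$ denote positive absolute constants, and $\kappa$ will be chosen in terms of them. The oriented frame bundle is $\C\times S^1$. The circle $\gamma$ of frames at $z$ is a loop of degree one in the second factor. For $t<T_z$ the same is true of the loop $\varphi_{0,t}(\gamma)$, by homotopy.

\underline{Step 1}: We define stopping times $0=S_0\leq S_1\leq\cdots$ and $\F_{S_m}$-measurable frames $u_m$, called leaders, with base points $z_m$. Let $u_0$ be any frame on $\gamma$. Given $S_m$ and $u_m$, let $j=j_m$ be the least index with $|z_m-a_j|<5\ell_j$, and let $\Omega=D(a_j,10\ell_j)$.

Follow the solution from $u_m$ until its base point either leaves $\Omega$ or hits the curve $|y|=1$ in the $j$th chart. The base point is a time-changed planar Brownian motion, and the curve surrounds the disc $D(a_j,\ell_j/1001)$. So the second alternative has conditional probability at least $c$.

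Suppose it occurs, at time $t$. We attach a loop of degree one to the leader. If $t<T_z$ we use $\varphi_{0,t}(\gamma)$, on which the leader lies by induction. Otherwise we use the circle of frames at its base point. Starting from the leader, run around the loop repeatedly. The direction of the frame then turns without bound, so $\arg y-\arg\zeta$ cannot remain bounded while the path stays in the chart. Hence an initial piece of this path is a test arc.

Apply Corollary \ref{stable} to this arc, using the increments of $W$ after time $t$. Let $S_{m+1}$ be the end of the time interval it provides, or the time at which the leader leaves $\Omega$ if that is earlier. If the leader left $\Omega$ without hitting the curve, let $S_{m+1}$ be that exit time. Denote by $\hat z$ the position of the old leader at time $S_{m+1}$.

If the solution from the frame $u'$ of the corollary exists at time $S_{m+1}$, and lies over a point of $\Omega$ whose real part exceeds $\Re\hat z$ by at least $\ell_j/100$, it becomes the new leader $u_{m+1}$. Otherwise we keep the old leader. By the second property in Lemma \ref{surface}, a gain of $19$ in $\Re y$ gives a gain of at least $18\ell_j/1000$ in $\Re z$. So the leader changes with conditional probability at least $c$.

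\underline{Step 2}: We estimate the duration of a step. It is at most the exit time from $\Omega$ of Brownian motion on the surface. If $G_\Omega$ is the Euclidean Green function of $\frac12\Delta$ on $\Omega$, the mean of this exit time is $\int_\Omega G_\Omega(z_m,\cdot)\,e^{2w}$. We have $\|G_\Omega(z_m,\cdot)\|_{L^2}\leq C\ell_j$.

The discs $D_i$ that meet $\Omega$ are disjoint and lie in $D(a_j,14\ell_j)$. The first property in Lemma \ref{surface} therefore gives $\int_\Omega e^{4w}\leq C\ell_j^2$. By the Cauchy--Schwarz inequality,
\begin{equation}
\E[S_{m+1}-S_m\mid\F_{S_m}]\leq C\ell_{j_m}^2. \label{duration}
\end{equation}

\underline{Step 3}: We estimate the progress made in a step. Let $f=\arctan$ and $F(z)=f(\Re z)$, and put
\[
\mu=f'(\Re a_j)\geq\ell_j/\kappa.
\]
Since $|f''|\leq f'$, we have $\mu/2\leq f'(\Re z)\leq2\mu$ on $\overline\Omega$. The function $\Re z$ is harmonic, so along the old leader it is a bounded martingale during the step. Taylor's formula gives
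\[
\E[F(\hat z)-F(z_m)\mid\F_{S_m}]\geq-C\mu\ell_j^2.
\]
A change of leader increases $F$ by at least $\mu\ell_j/200$. Hence
\[
\E[F(z_{m+1})-F(z_m)\mid\F_{S_m}]\geq\mu\ell_j(c-C\ell_j).
\]
As $\ell_j\leq\kappa$, for sufficiently small $\kappa$ the right hand side is at least $c\,\ell_{j_m}^2/(2\kappa)$.

\underline{Step 4}: Since $F<\pi/2$, summing over $m$ gives
\[
\E\sum_m\ell_{j_m}^2\leq C\kappa\Big(\frac\pi2-\arctan\Re z\Big).
\]
By (\ref{duration}), a bound of the same form holds for $\E S_\infty$, where $S_\infty=\lim_m S_m$. Moreover $\ell_{j_m}\to0$ almost surely, and therefore $|z_m|\to\infty$.

On the event $\{S_\infty<T_z\}$, every leader lies in the image of the compact set $[0,S_\infty]\times\gamma$ under the continuous map $(t,u)\mapsto\varphi_{0,t}(u)$. This is incompatible with $|z_m|\to\infty$. Thus $T_z\leq S_\infty$ almost surely. Taking $\kappa$ small enough in terms of $\eta$ completes the proof.
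\end{proof}

\section{Perspectives}

Theorem \ref{flow} shows that, for the Brownian rough path, a pointwise curvature bound can replace the uniform Lip-$\gamma$ structure of \cite{cll} in the rolling equation. Theorem \ref{explosion} shows that a lower bound alone cannot. Three questions are not settled here.

First, the curvature of our surface grows extremely fast along a sequence of points, since a cone point of defect $\delta$ is smoothed at scale $e^{-1/\delta^2}$. We do not know the critical rate of growth among surfaces of positive curvature. Second, the analysis of path spaces usually assumes a two-sided bound on the Ricci curvature. In dimensions four and higher our results do not decide whether that assumption makes (\ref{roll}) strongly complete. Third, the proof of Proposition \ref{local} uses harmonic coordinates and Krylov's estimate, so it gives no information in infinite dimensions.

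\end{document}
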